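# The exact time regularity of coefficients needed for maximal regularity of fractional and classical diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorenflo, Luchko and Yamamoto proved maximal $L^2$-regularity for time-fractional diffusion with time-independent $C^1$ leading coefficients. We consider $\partial_t^\alpha u+A(t)u=f$ for non-autonomous forms, with $0<\alpha<2$ and $1<p<\infty$. We show that a modulus of continuity $\omega$ of $A(\cdot)$ guarantees maximal $L^p$-regularity if and only if $\int_0^1\omega(h)^2h^{-1-\alpha}\,dh<\infty$. We also determine all fractional Sobolev classes that guarantee it, endpoints included. The results are new for $\alpha=1$ as well. In particular, $H^{1/2}$-regularity in time does not suffice in Lions' problem, even for a real scalar coefficient in one space dimension.

## 1. Introduction

### 1.1 Setting

Throughout, $0<\alpha<2$, $1<p<\infty$, $0<T<\infty$, and
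$$s:=\alpha/2\in(0,1).$$
Let $V\hookrightarrow H\hookrightarrow V'$ be a Gelfand triple of separable complex Hilbert spaces. Fix $M,\eta>0$, $\kappa\ge0$ and $0\le\vartheta<\pi/2$ with $\vartheta+\alpha\pi/2<\pi$. Let $\mathcal A$ be the set of $A_0\in\mathcal L(V,V')$ such that $\|A_0\|\le M$ and, for all $v\ne0$,
$$\operatorname{Re}\langle A_0v,v\rangle+\kappa\|v\|_H^2\ge\eta\|v\|_V^2,\qquad \big|\arg\big(\langle A_0v,v\rangle+\kappa\|v\|_H^2\big)\big|\le\vartheta .$$
The angle condition is no restriction if $\alpha\le1$ or if the forms are symmetric. The set $\mathcal A$ is closed, convex and stable under adjoints. A *family* is a strongly measurable map $A:[0,T]\to\mathcal A$, for some choice of the triple and the constants.

Let $J^\alpha g(t)=\Gamma(\alpha)^{-1}\int_0^t(t-t')^{\alpha-1}g(t')\,dt'$. As in [GLY], the Caputo derivative with zero initial data is $\partial^\alpha=(J^\alpha)^{-1}$. A *solution* of
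$$\partial^\alpha u+A(t)u=f \tag{1}$$
is a function $u\in L^p(0,T;V)$ with $u=J^\alpha(f-Au)$ in $L^p(0,T;V')$.

We say that $A$ has $\mathrm{MR}_p$ if every $f\in L^p(0,T;H)$ gives exactly one solution, and this solution satisfies
$$\|\partial^\alpha u\|_{L^p(0,T;H)}+\|Au\|_{L^p(0,T;H)}\le C\|f\|_{L^p(0,T;H)}.$$

### 1.2 The best previous results

**The case $0<\alpha<1$.** The main theorem of [GLY] is $\mathrm{MR}_2$ for autonomous elliptic operators with $C^1$ leading coefficients on smooth bounded domains. Achache [A] proved $\mathrm{MR}_p$ for families of class $C^{\alpha/2+\varepsilon}$. He, Li and Zhou [HLZ] weakened this to the Dini condition
$$\int_0^1\omega(h)\,h^{-1-\alpha/2}\,dh<\infty \tag{2}$$
on the modulus of continuity. They also gave an abstract $C^{\alpha/2}$ counterexample.

**The case $\alpha=1$ (Lions' problem).**

- Haak and Ouhabaz [HO] proved $\mathrm{MR}_p$ under (2).
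- Dier and Zacher [DZ] proved $\mathrm{MR}_2$ for $A\in H^{1/2+\varepsilon}$. Fackler [F2] obtained $L^p$ versions, again with smoothness above $1/2$.
- Bounded variation suffices for symmetric forms when $p=2$ [D], and for all forms when $p<2$ [F3].
- The class $C^{1/2}$ does not suffice. This was shown by Fackler [F1] for abstract forms and by Niebel [N] for scalar divergence-form operators.
- Arendt, Dier and Fackler [ADF, Problem 10.2] asked whether $A\in H^{1/2}$ implies $\mathrm{MR}_2$ under structural assumptions such as the uniform Kato square root property. Achache and Ouhabaz [AO] proved that it does under an additional hypothesis: $\sup_t\int\|A(t)-A(t')\|^2|t-t'|^{-1}dt'$ can be made arbitrarily small on the intervals of a partition.

Other results use spatial structure, namely regularity in $x$ [DK] or a half-derivative condition imposed pointwise in $x$ [AE]. They are complementary to ours.

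### 1.3 New results

**Theorem 1 (moduli of continuity).** *Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing and concave, with $\omega(0+)=0$. Every family with $\|A(t)-A(t')\|\le\omega(|t-t'|)$ has $\mathrm{MR}_p$ if and only if*
$$\int_0^1\frac{\omega(h)^2}{h^{1+\alpha}}\,dh<\infty. \tag{3}$$
*Concavity is not needed for sufficiency.*

For example, let $\omega(h)=h^{\alpha/2}|\log h|^{-\sigma}$ near $0$. Condition (2) requires $\sigma>1$, and the counterexamples cited above concern $\sigma=0$. The exact condition is $\sigma>1/2$.

For $0<\beta<1$ and $1\le q<\infty$, put
$$[A]_{\beta,q}^q=\iint\frac{\|A(t)-A(t')\|^q}{|t-t'|^{1+\beta q}}\,dt\,dt'.$$

**Theorem 2 (Sobolev classes).** *Every family with $[A]_{\beta,q}<\infty$ has $\mathrm{MR}_p$ if and only if both of the following hold:*

*(i) either $\beta>\alpha/2$, or $\beta=\alpha/2$ and $q\le2$;*

*(ii) $\beta-\frac1q\ge\max\{0,\frac\alpha2-\frac1p\}$, with strict inequality if $p=2/\alpha$.*

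The next theorem allows infinitely many jumps. It applies in particular in the range $p=2$, $\alpha<1$ of [GLY]. Finite $m$-variation means that $\sum_i\|A(t_i)-A(t_{i-1})\|^m$ is bounded over all partitions of $[0,T]$.

**Theorem 3 (variation).** *Let $p<2/\alpha$ and $1\le m<\infty$. Every family of finite $m$-variation has $\mathrm{MR}_p$ if and only if $m<2/\alpha$.*

We also prove two complements.

**(P)** In all positive cases, $u\in J^{\alpha/2}L^p(0,T;V)$. The conclusions persist when a bounded, strongly measurable $B:[0,T]\to\mathcal L(V,H)$ is added to $A$.

**(N)** In all negative cases there is a counterexample $A(t)=-\partial_x(a(t,x)\partial_x)$ with $H=L^2(0,1)$ and $V=H_0^1(0,1)$. The coefficient $a$ is real, continuous and arbitrarily close to $1$ uniformly. If (3) fails, one can take $f\in C^\infty$ and have a solution with $\partial^\alpha u\notin L^1(0,T;L^2)$.

Take $\alpha=1$, $p=q=2$ and $\beta=1/2$ in Theorem 2 and (N). This gives the following.

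**Corollary 4.** *There is a real, continuous, uniformly positive $a\in H^{1/2}(0,T;L^\infty(0,1))$ for which $u_t-(au_x)_x=f$, with zero Dirichlet and initial data, fails maximal $L^2$-regularity.*

These forms are symmetric, so they have the uniform Kato property. Hence [ADF, Problem 10.2], as posed, has a negative answer, and the additional hypothesis of [AO] cannot be dropped.

**The diffusion equation.** Let $\Omega\subset\mathbb R^n$ be any open set, and take $H=L^2(\Omega)$ and $V=H^1_0(\Omega)$. Consider
$$\partial^\alpha u-\operatorname{div}(a(t,x)\nabla u)-b(t,x)\cdot\nabla u-c(t,x)u=f.$$
Assume that the coefficients are bounded and measurable, and that $a$ is uniformly elliptic (and Hermitian if $\alpha>1$). Then $\mathrm{MR}_p$ holds whenever $t\mapsto a(t,\cdot)\in L^\infty$ satisfies the condition in one of Theorems 1–3.

If $\Omega$ is smooth and bounded and $a$ is uniformly Lipschitz in $x$, elliptic regularity also gives $u\in L^p(0,T;H^2(\Omega))$. Since $J^\alpha L^2\subset H^\alpha$, the theorem of [GLY] is contained in the case $p=2$, $\alpha<1$, with time-independent coefficients.

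**Methods.** We freeze the operator at the observation time, as in the Acquistapace–Terreni representation used in [HO, HLZ]. We do this separately on each dyadic band of time frequencies, and this replaces an $\ell^1$ condition by an $\ell^2$ condition. A square-Dini threshold was recently found for a different problem, nonlocal operators with $x$-dependent kernels, in [DJK].

In the counterexamples we choose the solution first, as in [F1]. Section 4.2 uses lacunary space-time oscillations, as in [N]. The critical Sobolev case needs a different mechanism, based on Riesz products and on the fact that points have zero capacity.

## 2. An estimate on the real line

### 2.1 Notation and standard tools

Let $\mu=2^n\ge1$ and $z=\mu+i\tau$. Let $D^\sigma$ be the Fourier multiplier in time with symbol $z^\sigma$. For $\sigma>0$,
$$D^{-\sigma}g=\frac{e^{-\mu t}\,t_+^{\sigma-1}}{\Gamma(\sigma)}*g. \tag{4}$$
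Since $D=\mu+\partial_t$, every $D^\sigma$ preserves the property of vanishing on a half-line $(-\infty,t_0)$.

Let $(\varphi_j)_{j\ge0}$ be a standard smooth inhomogeneous dyadic partition of unity. Let $\Delta_j$ have symbol $\varphi_j(\tau/\mu)$. Put $\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, with $\Delta_{-1}=0$, and
$$\mu_j=2^j\mu,\qquad w_j(h)=\mu_j(1+\mu_j|h|)^{-3}.$$
On the support of $\varphi_j(\cdot/\mu)$ we have $|z|\simeq\mu_j$. Also $w_j*|g|\le C\mathcal Mg$, where $\mathcal M$ is the Hardy–Littlewood maximal operator.

We use the following standard facts, for Hilbert spaces $X,Y$; see [G, HNVW].

- **Mikhlin's theorem.** An $\mathcal L(X,Y)$-valued symbol $m$ with $\|m(\tau)\|+\|\tau m'(\tau)\|\le C$ is an $L^p$ multiplier.
- **Littlewood–Paley characterization.** We have $\|D^\sigma u\|_{L^p(X)}\simeq\big\|(\sum_j\mu_j^{2\sigma}\|\Delta_ju\|_X^2)^{1/2}\big\|_{L^p}$. By scaling, the constants do not depend on $\mu$.
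- **Fefferman–Stein inequality.** The operator $\mathcal M$ is bounded on $L^p(\mathbb R;\ell^2)$.

Define the Banach spaces
$$E=D^{-s}L^p(\mathbb R;V)\cap D^{-\alpha}L^p(\mathbb R;H),\qquad F=L^p(\mathbb R;H)+D^{-s}L^p(\mathbb R;V'),$$
with norms
$$\|u\|_E=\|D^su\|_{L^p(V)}+\|D^\alpha u\|_{L^p(H)},\qquad \|f\|_F=\inf_{f=f_0+f_1}\big(\|f_0\|_{L^p(H)}+\|D^sf_1\|_{L^p(V')}\big).$$
Let $E_{t_0}$ and $F_{t_0}$ be the closed subspaces of functions vanishing on $(-\infty,t_0)$.

For a strongly measurable $A:\mathbb R\to\mathcal A$, put $L=D^\alpha+A(t)$ and $d(t,t')=\|A(t)-A(t')\|$. Define
$$G_ju(t)=\mu_j^s\int w_j(t-t')\,d(t,t')\,\|u(t')\|_V\,dt',\qquad Gu=\Big(\sum_{j\ge0}(G_ju)^2\Big)^{1/2}.$$
Let $N_\mu(A)\in[0,\infty]$ be the best constant in
$$\|Gu\|_{L^p}\le N_\mu(A)\|D^su\|_{L^p(V)}.$$

### 2.2 The basic proposition

**Proposition 5.** *There are constants $\mu_*$ and $C_0$, depending only on $\alpha,p,M,\eta,\kappa,\vartheta$, such that the following hold for $\mu\ge\mu_*$.*

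*(a) $\|Lu\|_F\le C_0(1+N_\mu(A))\|u\|_E$.*

*(b) If $N_\mu(A)\le1/(2C_0)$, then $L:E_{t_0}\to F_{t_0}$ is an isomorphism for every $t_0$, and $\|L^{-1}\|\le2C_0$.*

*Proof.* (a) The kernel of $\Delta_j$ is bounded by $Cw_j$. Hence
$$\mu_j^s\|\Delta_j(Au)(t)-A(t)\Delta_ju(t)\|_{V'}\le CG_ju(t).$$
The Littlewood–Paley characterization gives $\|D^s(Au)\|_{L^p(V')}\le C(M+N_\mu(A))\|D^su\|_{L^p(V)}$, which proves (a).

(b) *Step 1: frozen operators.* Let $A_0\in\mathcal A$. Since $|\arg z^\alpha|\le\alpha\pi/2<\pi-\vartheta$, there is $c>0$ with
$$|\langle(z^\alpha+A_0)v,v\rangle|\ge c\big(|z|^\alpha\|v\|_H^2+\eta\|v\|_V^2\big)-\kappa\|v\|_H^2 .$$
Choose $\mu_*$ so large that the last term can be absorbed whenever $\operatorname{Re}z\ge\mu_*$. By the Lax–Milgram lemma, $R=(z^\alpha+A_0)^{-1}$ exists.

Put $\|v\|_z=\|v\|_V+|z|^s\|v\|_H$. We claim that, for $k\ge0$,
$$\|\partial_\tau^kR\,g\|_z\le C_k|z|^{-k}\min\{\|g\|_{V'},\,|z|^{-s}\|g\|_H\}. \tag{5}$$
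For $k=0$ this follows by taking $v=Rg$ above. In particular, $\|Rv\|_z\le C|z|^{-\alpha}\|v\|_z$. The general case follows because $\partial_\tau^kR$ is a linear combination of the operators $z^{l\alpha-k}R^{l+1}$ with $0\le l\le k$.

By (5), Mikhlin's theorem applies to the four symbols
$$z^sR:H\to V,\qquad z^\alpha R:H\to H,\qquad R:V'\to V,\qquad z^sR:V'\to H.$$
Therefore $D^\alpha+A_0:E\to F$ is an isomorphism.

The symbol $R$ is bounded and holomorphic for $\operatorname{Re}z\ge\mu$. By the Paley–Wiener theorem and density, the inverse preserves vanishing on $(-\infty,t_0)$. Thus $D^\alpha+A_0:E_{t_0}\to F_{t_0}$ is an isomorphism.

*Step 2: an a priori estimate.* Let $K_j^{A_0}$ be the convolution kernel with symbol $\varphi_j(\tau/\mu)R$. Using (5) for $k\le3$ and integrating by parts, we obtain, uniformly in $A_0\in\mathcal A$,
$$\mu_j^s\|K_j^{A_0}(h)g\|_V+\mu_j^\alpha\|K_j^{A_0}(h)g\|_H\le Cw_j(h)\min\{\mu_j^s\|g\|_{V'},\|g\|_H\}.$$

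Let $u\in E$ and write $Lu=f_0+f_1$ as in the definition of $F$. Then
$$\Delta_ju=K_j^{A_0}*\big(\widetilde\Delta_jf_0+\widetilde\Delta_jf_1+(A_0-A(\cdot))u\big).$$
Both sides are continuous, so this identity holds at every $t$ and for every $A_0\in\mathcal A$. At a given $t$, choose $A_0=A(t)$. This yields
$$\mu_j^s\|\Delta_ju(t)\|_V+\mu_j^\alpha\|\Delta_ju(t)\|_H\le C\Big(\mathcal M\|\widetilde\Delta_jf_0\|_H+\mu_j^s\mathcal M\|\widetilde\Delta_jf_1\|_{V'}+G_ju\Big)(t).$$
Take the norm in $L^p(\ell^2)$ and use the Fefferman–Stein and Littlewood–Paley inequalities. We get
$$\|u\|_E\le C_0\big(\|Lu\|_F+N_\mu(A)\|u\|_E\big).$$
Under the hypothesis of (b), it follows that $\|u\|_E\le2C_0\|Lu\|_F$.

*Step 3: surjectivity.* For $0\le\sigma\le1$, the family $A_\sigma=(1-\sigma)A_0+\sigma A$ takes values in $\mathcal A$, and $N_\mu(A_\sigma)=\sigma N_\mu(A)$. So the estimate of Step 2 is uniform in $\sigma$. Step 1, part (a) and the method of continuity prove (b). ∎

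## 3. Sufficiency

### 3.1 A pointwise bound for $G$

For $1<\ell\le\infty$, let
$$o_\ell(t,h)=\Big(\frac1{2h}\int_{|t'-t|<h}d(t,t')^\ell\,dt'\Big)^{1/\ell},$$
with the essential supremum when $\ell=\infty$. Put
$$S_k(t)=\Big(\sum_{i\ge k}2^{2is}o_\ell(t,2^{-i})^2\Big)^{1/2},\qquad S=S_{-\infty}.$$

Recall that $\mu_j=2^{n+j}$. With $h_{j,k}=2^{k-n-j}$ we have
$$w_j\le C\sum_{k\ge0}2^{-2k}h_{j,k}^{-1}\mathbf 1_{(-h_{j,k},\,h_{j,k})}.$$
Apply Hölder's inequality on each of these intervals, and then Minkowski's inequality in $\ell^2$. Since $2^{-2k+ks}\le2^{-k}$, we obtain
$$Gu\le C\,W_n\cdot\big(\mathcal M\|u\|_V^{\ell'}\big)^{1/\ell'},\qquad W_n:=\sum_{k\ge0}2^{-k}S_{n-k}\le2S. \tag{6}$$
Here $\ell'$ is the conjugate exponent. Wherever $S$ is finite, $W_n\to0$ as $n\to\infty$.

### 3.2 Existence

Under each of the three hypotheses, we extend $A$ to $\mathbb R$ and prove the following.

**(E)** *For all large $\mu=2^n$ and every $g\in L^p(\mathbb R;H)$ vanishing for $t<0$, there is $v\in E_0$ with $Lv=g$ on $(-\infty,T)$ and $\|v\|_E\le C\|g\|_{L^p(H)}$. The constant $C$ is independent of $\mu$.*

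By Proposition 5, (E) holds whenever $N_\mu(A)\to0$ as $\mu\to\infty$.

**Under the hypothesis of Theorem 1.** Extend $A$ by its endpoint values and take $\ell=\infty$. Then $o_\infty(t,h)\le\min\{\omega(h),2M\}$. By monotonicity of $\omega$, condition (3) is equivalent to
$$\sum_{i\ge0}2^{i\alpha}\omega(2^{-i})^2<\infty.$$
Hence $\|W_n\|_\infty\to0$. By (4), $\|u\|_{L^p(V)}\le\mu^{-s}\|D^su\|_{L^p(V)}$. So (6) gives $N_\mu(A)\to0$.

**Under the hypothesis of Theorem 2.** Put $\gamma=\beta-1/q\ge0$. If $\gamma\ge s$, decrease $\beta$ until $\gamma$ is slightly smaller than $s$. This preserves (i), (ii) and finiteness of the seminorm. We may thus assume $\gamma<s$. Define $Q$ and $r$ by
$$\frac1Q=s-\gamma,\qquad\frac1r=\frac1p-\frac1Q.$$
Conditions (i) and (ii) give $q\le Q$ and $p\le Q$. In particular $p<r\le\infty$.

Reflect $A$ at $0$ and at $T$. Then replace it by $A_0+\chi\,(A-A_0)$, where $A_0\in\mathcal A$, $\chi\in C_c^\infty(-T,2T)$, $0\le\chi\le1$ and $\chi=1$ on $[0,T]$. The resulting family has finite seminorm on $\mathbb R$.

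Outside a null set we have $d(t,t')\le C|t-t'|^\gamma$. For $\gamma=0$ this is just boundedness. For $\gamma>0$ it is Morrey's inequality, applied to $\langle A(\cdot)v,w\rangle$ with $v,w$ in a countable dense subset of the unit ball of $V$.

Now write
$$[A]_{\beta,q}^q=\iint\Big(\frac{d(t,t')}{|t-t'|^\gamma}\Big)^q\frac{dt\,dt'}{|t-t'|^2}.$$
The seminorm therefore stays finite if we increase $q$ while keeping $\gamma$ fixed. If $\beta>s$, that is $q<Q$, we use this to make $q<Q$ as close to $Q$ as we like. If $\beta=s$, then $q=Q$. In both cases we may assume
$$q>1\quad\text{and}\quad \frac1p-\frac1Q+\frac1q<1 .$$
The second inequality says that $q'<r$.

Take $\ell=q$, and let
$$\Phi(t)=\Big(\int \frac{d(t,t')^q}{|t-t'|^{1+\beta q}}\,dt'\Big)^{1/q},\qquad \Phi\in L^q(\mathbb R).$$
If $\beta>s$, then $o_q(t,h)\le C\min\{h^\gamma,h^\beta\Phi(t)\}$. Summing two geometric series, as in Hedberg's inequality, gives
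$$S\le C\Phi^{(s-\gamma)/(\beta-\gamma)}=C\Phi^{q/Q}.$$
If $\beta=s$, then $q=Q\le2$, and
$$S^q\le\sum_{i\in\mathbb Z}2^{isq}o_q(\cdot,2^{-i})^q\le C\Phi^q.$$
In both cases $S\in L^Q$. By dominated convergence, $\|W_n\|_{L^Q}\to0$.

Finally, (4) gives $\|u\|_{L^r(V)}\le C\|D^su\|_{L^p(V)}$, uniformly for $\mu\ge1$. If $\gamma>0$, this is Young's inequality, because $e^{-t}t_+^{s-1}\in L^{Q'}$. If $\gamma=0$, condition (ii) forces $p<1/s$, and it is the Hardy–Littlewood–Sobolev inequality. Since $q'<r$, (6) and Hölder's inequality give
$$N_\mu(A)\le C\|W_n\|_{L^Q}\to0 .$$

**Under the hypothesis of Theorem 3.** First consider a family on $\mathbb R$ satisfying $d(t,t')^m\le\nu([t,t'])$ for $t<t'$, where $\nu$ is a measure of mass at most $\varepsilon$. With $\ell=\infty$,
$$o_\infty(t,h)^m\le\min\{\varepsilon,\,2h\,\mathcal M\nu(t)\}.$$
Since $s<1/m$, summation gives $S\le C\varepsilon^{1/m-s}(\mathcal M\nu)^s$. The weak $(1,1)$ inequality then gives $\|S\|_{L^{1/s,\infty}}\le C\varepsilon^{1/m}$.

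Let $1/r=1/p-s>0$. By O'Neil's inequalities in Lorentz spaces, convolution with $t_+^{s-1}$ maps $L^p$ to $L^{r,p}$, and $L^{1/s,\infty}\cdot L^{r,p}\subset L^p$. Also $\mathcal M$ is bounded on $L^{r,p}$. Thus (6) yields
$$N_\mu\le C\varepsilon^{1/m}\quad\text{for all }\mu\ge1. \tag{7}$$

Now extend the given $A$ by its endpoint values. Let $y(t)$ be the supremum of $\sum\|A(t_i)-A(t_{i-1})\|^m$ over partitions of $[0,t]$. Then $y$ is nondecreasing and $d(t,t')^m\le|y(t)-y(t')|$. By (7) with $\nu=dy$ and Proposition 5(a), $L:E\to F$ is bounded uniformly in $\mu$.

Choose $0=t_0<\dots<t_k=T$ with $y(t_i-)-y(t_{i-1}+)\le\varepsilon$. Let $A_i$ equal $A$ on $(t_{i-1},t_i)$, extended to $\mathbb R$ by its one-sided limits. For small $\varepsilon$, (7) shows that Proposition 5(b) applies to each $L_i=D^\alpha+A_i$.

Start with $v_0=0$. Suppose that $g-Lv_{i-1}\in F_{t_{i-1}}$, and put
$$v_i=v_{i-1}+L_i^{-1}(g-Lv_{i-1}).$$
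Then $v_i-v_{i-1}\in E_{t_{i-1}}$, so $g-Lv_i=(A_i-A)(v_i-v_{i-1})$ vanishes on $(-\infty,t_i)$. The function $v=v_k$ proves (E).

**From (E) to equation (1).** Take $g=e^{-\mu t}f\mathbf 1_{(0,T)}$ and $u=e^{\mu t}v$ on $(0,T)$. By (4), $u$ solves (1), satisfies the maximal regularity estimate, and belongs to $J^sL^p(0,T;V)$. Moreover,
$$\|e^{-\mu t}u\|_{L^p(0,T;V)}\le C\mu^{-s}\|e^{-\mu t}f\|_{L^p(0,T;H)}. \tag{8}$$

### 3.3 Uniqueness and lower-order terms

Let $u\in L^p(0,T;V)$ satisfy $u=J^\alpha g$ with $g=-Au$. Choose $\tilde p\in(1,1/s)$ with $1/\tilde p-s\le1/p'$. The family $A(T-t)^*$ satisfies the hypothesis of the same theorem with exponent $\tilde p$. Also $J^sL^{\tilde p}\subset L^{p'}$ on $(0,T)$.

Hence, for each $\phi\in L^\infty(0,T;H)$, Section 3.2 provides $v\in L^{p'}(0,T;V)$ with
$$v=(J^\alpha)^*k,\qquad k=\phi-A^*v\in L^{p'}(0,T;V').$$

Let $\Lambda:V\to V'$ be the Riesz map, and let $P_n=(I+\Lambda/n)^{-1}:V'\to V$. These operators are symmetric. On $V$ they are contractions converging strongly to the identity. Fubini's theorem gives
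$$\int_0^T\langle g,P_nv\rangle\,dt=\int_0^T\overline{\langle k,P_nu\rangle}\,dt .$$
Let $n\to\infty$. The terms containing $A$ cancel, and we obtain $\int_0^T(u,\phi)_H\,dt=0$. Thus $u=0$.

For the perturbation in (P), let $\mathcal S$ be the solution operator of (1). By (8), for large $\mu$ the map $u\mapsto\mathcal S(f-Bu)$ is a contraction in the norm $\|e^{-\mu t}u\|_{L^p(0,T;V)}$. Its fixed points are exactly the solutions of the perturbed equation. Since $f-Bu\in L^p(0,T;H)$, the fixed point has the asserted regularity and estimate.

This proves sufficiency in Theorems 1–3, and (P). ∎

### 3.4 Nonzero initial data

Let $\alpha\le1$, and let $A$ have a modulus of continuity satisfying (3). Suppose $u_0\in H$ is admissible for the frozen operator $A(0)$. By this we mean that there is $y\in L^p(0,T;V)$ with
$$A(0)y\in L^p(0,T;H),\qquad y-u_0\in J^\alpha L^p(0,T;H).$$
*Then for every $f\in L^p(0,T;H)$, the equation $u=u_0+J^\alpha(f-Au)$ has a unique solution in $L^p(0,T;V)$, and $Au\in L^p(0,T;H)$.* So the further condition $\int_0^1(\omega(h)/h^\alpha)^p\,dh<\infty$, used for initial data in [HO, HLZ], is not needed.

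*Proof.* Set $A(t)=A(0)$ for $t<0$ and work on $(-T,T)$, with fractional integrals based at $-T$. The Bessel potential space $D^{-\alpha}L^p(\mathbb R;H)$ is invariant under reflection and under multiplication by smooth cutoffs. By (4), $y-u_0$ is the restriction of an element $\tilde y$ of this space that vanishes for $t<0$.

Put $w(t)=\chi(t)(u_0+\tilde y(-t))$, with $\chi$ as in Section 3.2. Then $w=J^\alpha k$ for some $k\in L^p(-T,T;H)$. Also $w=u_0$ on $(0,T)$, and $w(t)=\chi(t)y(-t)$ on $(-T,0)$.

Apply Theorem 1 with right-hand side $k+A(0)w$ on $(-T,0)$ and $k+f$ on $(0,T)$. By uniqueness on $(-T,0)$, the solution $u$ equals $w$ there. Hence $u-w=J^\alpha\big(\mathbf 1_{(0,T)}(f-Au)\big)$, which is the required equation on $(0,T)$. Uniqueness follows from Section 3.3. ∎

## 4. Necessity

### 4.1 Two elementary principles

From now on $H=L^2(0,1)$, $V=H_0^1(0,1)$, and $\|\cdot\|_p$ denotes the norm of $L^p(0,T;L^2(0,1))$. Put
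$$P_au=\partial^\alpha u-(au_x)_x .$$

A *test function on* an open interval $I\subset(0,1)$ is a real smooth function on $[0,T]\times\mathbb R$ that vanishes near $t=0$ and for $x$ outside a compact subset of $I$. If $u$ is a test function, so is $\partial^\alpha u=J^{2-\alpha}u_{tt}$.

For a coefficient $b$, put $\|b\|_{\mathcal C}=\sup|b|+[b]$. Here $[b]$ is a seminorm of the map $t\mapsto b(t,\cdot)\in L^\infty$. It is either $[b]_{\beta,q}$ or
$$[b]_\omega=\sup_{t\ne t'}\frac{\|b(t)-b(t')\|_{L^\infty}}{\omega(|t-t'|)}.$$

**Lemma 6.** *Suppose that for every $I$ and every $\varepsilon>0$ there are test functions $b,u$ on $I$ with*
$$\|b\|_{\mathcal C}\le\varepsilon,\qquad\|P_{1+b}u\|_p+\|u_x\|_p<\varepsilon\|\partial^\alpha u\|_p. \tag{9}$$
*Then there are real continuous coefficients $a$, with $\|a-1\|_{\mathcal C}$ arbitrarily small, for which $\mathrm{MR}_p$ fails.*

*Proof.* Choose disjoint intervals $I_n$, $n\ge1$. On $I_n$ choose $(b_n,u_n)$ satisfying (9) with $2^{-n}\varepsilon$, normalized so that $\|\partial^\alpha u_n\|_p=n$. Put
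$$a=1+\sum b_n,\qquad u=\sum u_n,\qquad f=\sum P_{1+b_n}u_n.$$
The series converge in $\mathcal C$, $L^p(0,T;V)$ and $L^p(0,T;H)$ respectively. Since $P_au_n=P_{1+b_n}u_n$, the function $u$ solves (1). On $I_n$ we have $\partial^\alpha u=\partial^\alpha u_n$, so $\partial^\alpha u\notin L^p(0,T;H)$. ∎

The functions $u_n$ show that even the a priori estimate for smooth functions fails.

**Lemma 7.** *Let $K=[t_1,T]\times K'$, with $K'\subset I$ compact. Let $a$ be smooth with $a=1$ on $K$. Let $U,\psi$ be test functions on $I$, with $\psi$ supported in $K$. Suppose that $U_x\neq0$ and $|\psi_{xx}|\le|U_x|/2$ on $K$. Put*
$$b=\frac{\partial^\alpha\psi-\psi_{xx}}{U_x+\psi_{xx}}\ \text{ on }K,\qquad b=0\ \text{ elsewhere}.$$
*Then $b$ is a test function, and $P_{a+b}(U+\psi_x)=P_aU$.*

*Proof.* The numerator is a test function supported in $K$, and the denominator does not vanish near $K$. So $b$ is a test function. By construction,
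$$(a+b)(U_x+\psi_{xx})=aU_x+\partial^\alpha\psi$$
everywhere. Differentiate in $x$. ∎

### 4.2 Necessity in Theorems 1 and 3

Assume that (3) fails.

*Step 1: amplitudes.* For $j\ge0$, let $\sigma_j$ be the slope of the chord of $\omega$ over $[2^{-j-1},2^{-j}]$, and let $\sigma_{-1}=0$. By concavity,
$$e_j:=2^{-j}(\sigma_j-\sigma_{j-1})\ge0 .$$
The function $\sum_je_j\min\{1,2^jh\}$ is the piecewise linear interpolant of $\omega$ at the points $2^{-i}$, $i\ge0$, and is constant for $h\ge1$. Therefore
$$\sum_je_j=\omega(1),\qquad\sum_je_j\min\{1,2^jh\}\le\omega(h), \tag{10}$$
and
$$2^{is}\omega(2^{-i})=\sum_j2^{js}e_j\min\{2^{(i-j)s},2^{(j-i)(1-s)}\}.$$
The right side is a convolution with an $\ell^1$ sequence, and the left side is not in $\ell^2$. Hence
$$\sum_j2^{j\alpha}e_j^2=\infty. \tag{11}$$

*Step 2: oscillations in time.* Fix $\chi\in C_c^\infty(T/2,2T)$ with $\chi(T)=1$. For $\lambda\ge1$ we have
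$$|(i(\lambda+\tau))^\alpha-(i\lambda)^\alpha|\le C\lambda^{\alpha-1}(1+|\tau|)^2.$$
Fourier inversion therefore gives, uniformly in $t$,
$$\partial^\alpha(\chi e^{i\lambda t})=(i\lambda)^\alpha\chi e^{i\lambda t}+O(\lambda^{\alpha-1}).$$
The same holds with $\chi'$ in place of $\chi$. Consequently the functions
$$g_j=\chi\cos(2^jt),\qquad \tilde g_j=2^{-j\alpha}\partial^\alpha g_j=\chi\cos(2^jt+\alpha\pi/2)+O(2^{-j})$$
are bounded by $C$, and their derivatives are bounded by $C2^j$. Also $\|\tilde g_j\|_{L^1(0,T)}\ge c_*>0$ for all large $j$.

*Step 3: the coefficient.* Fix $0\ne\rho\in C_c^\infty(I)$ and a test function $U$ with $U_x=1$ on $K=[T/2,T]\times\operatorname{supp}\rho$. Put
$$\psi=c\,\rho(x)\sum_{j=j_0}^Ne_j2^{-j\alpha}g_j(t)\cos(2^{js}x).$$
By (10) and Step 2, with the seminorm $[\cdot]_\omega$,
$$\|\psi_{xx}\|_{\mathcal C}+\|\partial^\alpha\psi\|_{\mathcal C}\le Cc,$$
where $C$ is independent of $N$.

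Fix $c>0$ small. Lemma 7, with $a=1$, then gives $b$ with $\|b\|_{\mathcal C}\le\varepsilon$. For $u=U+\psi_x$, both $P_{1+b}u=P_1U$ and $u_x$ are bounded independently of $N$.

*Step 4: divergence.* We have
$$\partial^\alpha\psi_x=-c\rho\sum_{j=j_0}^Ne_j2^{js}\tilde g_j(t)\sin(2^{js}x)+O(1),$$
uniformly in $N$. Integration by parts gives
$$\int\rho^2\sin(2^{is}x)\sin(2^{js}x)\,dx=\tfrac12\|\rho\|_{L^2}^2\,\delta_{ij}+O(2^{-s\max\{i,j\}}).$$
The Hilbert–Schmidt norm of the error matrix over $i,j\ge j_0$ tends to zero as $j_0\to\infty$. So, for $j_0$ large and all real $y_j$,
$$\Big\|\rho\sum_{j=j_0}^N y_j\sin(2^{js}x)\Big\|_{L^2}\ge\tfrac12\|\rho\|_{L^2}\Big(\sum_j y_j^2\Big)^{1/2}.$$
Minkowski's integral inequality and (11) now give
$$\|\partial^\alpha\psi_x\|_1\ge\tfrac12c\,c_*\|\rho\|_{L^2}\Big(\sum_{j=j_0}^N2^{j\alpha}e_j^2\Big)^{1/2}-C\longrightarrow\infty\qquad(N\to\infty).$$
Hence (9) holds for large $N$. By Lemma 6, condition (3) is necessary.

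The modulus $\omega(h)=h^s$ violates (3), and a $C^s$ family has finite $m$-variation for every $m\ge1/s$. This proves necessity in Theorem 3.

*A smooth right-hand side.* Take disjoint intervals $I_n\subset(1/4,3/4)$ and a single test function $U$ on $(0,1)$ with $U_x=1$ on $[T/2,T]\times[1/4,3/4]$. On $I_n$, choose $\psi_n$ and $b_n$ as above with
$$\|b_n\|_{\mathcal C}+\sup|\partial_x^2\psi_n|\le2^{-n}\varepsilon,\qquad\|\partial^\alpha\partial_x\psi_n\|_1\ge n.$$
Apply Lemma 7 to finite sums and pass to the limit in the integral equation. Then $u=U+\sum\partial_x\psi_n\in L^\infty(0,T;V)$ solves (1) with $a=1+\sum b_n$ and $f=P_1U\in C^\infty$. But $\partial^\alpha u\notin L^1(0,T;L^2)$.

### 4.3 Necessity in Theorem 2: the noncritical cases

From now on $[b]=[b]_{\beta,q}$ and $\gamma=\beta-1/q$. Suppose that $b$ vanishes for $t\le T-\delta$, that $|b|\le c$, and that $|b_t|\le c/\delta$. Then
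$$[b]^q\le2\delta\int_{\mathbb R}\min\{2c,\,c|h|/\delta\}^q\,|h|^{-1-\beta q}\,dh\le C(c\,\delta^{-\gamma})^q. \tag{12}$$

**Case 1: (i) fails.** Take a concave modulus equal to $h^s|\log h|^{-1/2}$ near $0$. It violates (3). If $\beta<s$, or if $\beta=s$ and $q>2$, then $[b]_{\beta,q}\le C[b]_\omega$. So Section 4.2 gives the counterexample.

**Case 2: $\gamma<0$.** Section 4.2 provides test functions $b,u$ on $I$ with $\sup|b|\le\varepsilon/2$ that satisfy the second inequality of (9). Extend them by zero to $t<0$. Fix $x_0\in I$ and $0<\delta<1$, and compose both functions with
$$(t,x)\mapsto\big(T+(t-T)/\delta,\ x_0+(x-x_0)/\delta^s\big).$$
The results are again test functions on $I$.

Apart from a common Jacobian factor, $\|P_{1+b}u\|_p$ and $\|\partial^\alpha u\|_p$ are multiplied by $\delta^{-\alpha}$, while $\|u_x\|_p$ is multiplied by the smaller factor $\delta^{-s}$. So the second inequality of (9) persists. By (12), the seminorm of the new coefficient is $O(\delta^{-\gamma})$, which tends to zero. Thus (9) holds for small $\delta$.

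The remaining cases use a single concentrated oscillation.

**Lemma 8.** *There are constants $c_0,c_1,C_1>0$, depending only on $\alpha,p,\beta,q$, with the following property. Let $a$ be smooth and equal to $1$ for $t$ near $T$. Let $U$ be a test function on $I$ with $U_x(T,\cdot)\not\equiv0$. Then there is $\delta_0>0$ such that, for all $0<\delta\le\delta_0$ and $0<c\le c_0$, there are test functions $b,\psi$ on $I$, vanishing for $t\le T-\delta$, with*
$$P_{a+b}(U+\psi_x)=P_aU,\qquad|\psi_{xx}|\le|U_x|,\qquad\|b\|_{\mathcal C}\le C_1c\,(1+\delta^{-\gamma}),$$
$$\|\partial^\alpha\psi_x\|_p\ge c_1c\,\delta^{1/p-s}\|U_x(T)\|_{L^2}.$$

*Proof.* Fix a nonzero smooth real function $\Psi$ on $(-\infty,0]$ that vanishes on $(-\infty,-1]$. Its derivative $\partial^\alpha\Psi$, based at $-1$, is not identically zero.

Choose a smooth $\rho$, compactly supported in $\{x:U_x(T,x)\ne0\}$, with $|\rho|\le|U_x(T,\cdot)|$ and $\|\rho\|_{L^2}\ge\frac12\|U_x(T)\|_{L^2}$. Put
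$$\psi=c\,\delta^\alpha\,\Psi\Big(\frac{t-T}\delta\Big)\rho(x)\cos(\delta^{-s}x),\qquad K=[T-\delta,T]\times\operatorname{supp}\rho.$$
For small $\delta$, on $K$ we have $a=1$ and
$$|U_x(t,x)|\ge\tfrac12|U_x(T,x)|>0,\qquad \delta|U_{xt}|+\delta^s|\rho'|+\delta^\alpha|\rho''|\le|U_x|.$$
Therefore
$$|\partial_t^k\psi_{xx}|+|\partial_t^k\partial^\alpha\psi|\le Cc\,\delta^{-k}|U_x|\qquad(k=0,1),$$
where $C$ depends only on $\Psi$ and $\alpha$.

For $c\le c_0$, Lemma 7 applies and gives $b$ with $|b|+\delta|b_t|\le C'c$. Now (12) bounds $\|b\|_{\mathcal C}$. Finally, as $\delta\to0$,
$$\|\partial^\alpha\psi_x\|_p=c\,\delta^{1/p-s}\|\partial^\alpha\Psi\|_{L^p(-1,0)}\big(2^{-1/2}\|\rho\|_{L^2}+o(1)\big),$$
which gives the lower bound. ∎

**Case 3: $0\le\gamma<s-1/p$.** Apply Lemma 8 with $a=1$, a fixed $U$, and $c=\delta^{\gamma'}$, where $\gamma<\gamma'<s-1/p$. As $\delta\to0$, we have $\|b\|_{\mathcal C}\to0$ and $\|\partial^\alpha\psi_x\|_p\to\infty$. For $u=U+\psi_x$, the functions $P_{1+b}u$ and $u_x$ stay bounded. Hence (9) holds.

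### 4.4 The critical case $\beta=1/q$, $p=2/\alpha$

This is the only remaining way for (i) or (ii) to fail. Note that $q>1$, since $\beta<1$.

Here Lemma 8 gains nothing from concentration. We first make $\|U_x(T)\|_{L^2}$ large while keeping both the coefficient and the right-hand side under control.

**Lemma 9.** *For every $\delta\in(0,T)$ there is a smooth $\theta:[0,T]\to[0,1]$ such that $\theta=0$ on $[0,T-\delta]$, $\theta=1$ near $T$, and $[\theta]_{1/q,q}\le\delta$.*

*Proof.* Let $\Theta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\theta(t)=\Theta\big(R^{-1}\log\frac1{T-t}\big)$. The substitution $T-t=e^{-y}$ gives
$$[\theta]_{1/q,q}^q\le\iint\frac{|\Theta((y+h)/R)-\Theta(y/R)|^q}{4\sinh^2(h/2)}\,dy\,dh\le R^{1-q}\|\Theta'\|_{L^q}^q\int\frac{|h|^q\,dh}{4\sinh^2(h/2)}.$$
Since $q>1$, the last integral is finite and $R^{1-q}\to0$. Take $R$ large. ∎

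**Lemma 10.** *For every $I$, every $0<\varepsilon\le1/2$ and every $Z>0$, there are test functions $b,U$ on $I$ such that*
$$b=0\text{ for }t\text{ near }T,\qquad\sup|b|\le2\varepsilon,\qquad[b]<\varepsilon,\qquad\|P_{1+b}U\|_p+\|U_x\|_p<1, \tag{13}$$
*and $\|U_x(T)\|_{L^2}\ge Z$.*

*Proof.* Start with $b=0$ and a small $U$ such that $U_x(T)\not\equiv0$. It suffices to show that any pair satisfying (13) can be replaced by another such pair for which $\|U_x(T)\|_{L^2}^2$ is multiplied by at least $1+\varepsilon^2/4$.

We choose three parameters in order: $\delta$ small, then $k\ge1$ large, then $\delta_1$ small.

*Step 1: insert an oscillation.* Let $b=0$ on $[T-\delta,T]$, and let $\theta$ be as in Lemma 9. Choose $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$ and $\zeta=1$ on the spatial support of $U$. Define
$$\widetilde U=U+\varepsilon\theta(t)\,k^{-1}\sin(kx)\,U_x,\qquad a^\sharp=b+\frac1{1+\varepsilon\theta\zeta\cos kx}.$$
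Then
$$\widetilde U_x=(1+\varepsilon\theta\cos kx)U_x+\varepsilon\theta k^{-1}\sin(kx)\,U_{xx}. \tag{14}$$
Nothing changes for $t\le T-\delta$. For $t>T-\delta$ we have $b=0$, so
$$P_{a^\sharp}\widetilde U-P_{1+b}U=\frac{\varepsilon\sin kx}{k}\,\partial^\alpha(\theta U_x)-\partial_x\Big(\frac{\varepsilon\theta\sin(kx)\,U_{xx}}{k\,(1+\varepsilon\theta\cos kx)}\Big).$$
The last term and $\widetilde U_x-U_x$ are bounded pointwise by a constant depending only on $U$, uniformly in $k$ and $\theta$. Hence
$$\|P_{a^\sharp}\widetilde U-P_{1+b}U\|_p+\|\widetilde U_x-U_x\|_p\le C_U\,\delta^{1/p}+C_{U,\theta}\,k^{-1}. \tag{15}$$
By (14) and the Riemann–Lebesgue lemma,
$$\|\widetilde U_x(T)\|_{L^2}^2\to(1+\varepsilon^2/2)\|U_x(T)\|_{L^2}^2\qquad(k\to\infty). \tag{16}$$

*Step 2: return the coefficient to $1$ without changing $\widetilde U$.* Choose $\delta_1$ so small that $\theta=1$ on $[T-\delta_1,T]$. Let $\theta_1$ be the cutoff of Lemma 9 for $\delta_1$. Then $0\le\theta-\theta_1\le1$. Put
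$$\tilde b=b+\frac1{1+\varepsilon(\theta-\theta_1)\zeta\cos kx}-1.$$
This is a test function on $I$, and it vanishes for $t$ near $T$. The added term vanishes for $t\le T-\delta$, while $b$ vanishes for $t\ge T-\delta$. So $\sup|\tilde b|\le2\varepsilon$.

The map $y\mapsto(1+\varepsilon y\zeta\cos kx)^{-1}$ is $2$-Lipschitz on $[0,1]$, uniformly in $x$ and $k$. Therefore
$$[\tilde b]\le[b]+2(\delta+\delta_1). \tag{17}$$

The difference $1+\tilde b-a^\sharp$ vanishes for $t\le T-\delta_1$. It is bounded by $Ck$, and so is its $x$-derivative. Thus
$$\|P_{1+\tilde b}\widetilde U-P_{a^\sharp}\widetilde U\|_p\le C_{U,k}\,\delta_1^{1/p}. \tag{18}$$

The last two inequalities in (13) are strict. So (15)–(18) show that, with the parameters chosen in the stated order, $(\tilde b,\widetilde U)$ satisfies (13) and has the required gain. ∎

*End of the proof of Theorem 2.* Given $I$ and $0<\varepsilon\le1/2$, fix $0<c\le c_0$ with $2C_1c\le\varepsilon$. Choose $Z$ with $c_1cZ>1+2/\varepsilon$, and let $b,U$ be as in Lemma 10.

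Apply Lemma 8 with $a=1+b$. Denote its coefficient by $b'$, and put $u=U+\psi_x$. Since $\gamma=0$,
$$\|b+b'\|_{\mathcal C}\le4\varepsilon,\qquad\|P_{1+b+b'}u\|_p+\|u_x\|_p<2.$$
Since $1/p=s$, for small $\delta$ we also have
$$\|\partial^\alpha u\|_p\ge c_1cZ-\|\partial^\alpha U\|_{L^p(T-\delta,T;L^2)}>2/\varepsilon.$$
Thus (9) holds with $4\varepsilon$ in place of $\varepsilon$, and Lemma 6 applies.

This completes the proofs of Theorems 1–3, of (N), and of Corollary 4. ∎

## References

[A] M. Achache, *Non-autonomous maximal regularity for fractional evolution equations*, J. Evol. Equ. 22 (2022); hal-02927759.

[AO] M. Achache, E. M. Ouhabaz, *Lions' maximal regularity problem with $H^{1/2}$-regularity in time*, J. Differential Equations 266 (2019); arXiv:1709.04216.

[ADF] W. Arendt, D. Dier, S. Fackler, *J. L. Lions' problem on maximal regularity*, arXiv:1612.03676.

[AE] P. Auscher, M. Egert, *On non-autonomous maximal regularity for elliptic operators in divergence form*, arXiv:1602.08306.

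[D] D. Dier, *Non-autonomous maximal regularity for forms of bounded variation*, arXiv:1406.2884.

[DZ] D. Dier, R. Zacher, *Non-autonomous maximal regularity in Hilbert spaces*, arXiv:1601.05213.

[DJK] H. Dong, P. Jung, D. Kim, *Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients*, arXiv:2611.31039.

[DK] H. Dong, D. Kim, *$L_p$-estimates for time fractional parabolic equations with coefficients measurable in time*, arXiv:1806.02635.

[F1] S. Fackler, *J.-L. Lions' problem concerning maximal regularity of equations governed by non-autonomous forms*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 699–709.

[F2] S. Fackler, *Nonautonomous maximal $L^p$-regularity under fractional Sobolev regularity in time*, Anal. PDE 11 (2018); arXiv:1611.09064.

[F3] S. Fackler, *Non-autonomous maximal regularity for forms given by elliptic operators of bounded variation*, arXiv:1609.08823.

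[GLY] R. Gorenflo, Yu. Luchko, M. Yamamoto, *Operator theoretic approach to the Caputo derivative and the fractional diffusion equations*, arXiv preprint, November 2014.

[G] L. Grafakos, *Classical Fourier Analysis* and *Modern Fourier Analysis*, Springer.

[HO] B. H. Haak, E. M. Ouhabaz, *Maximal regularity for non-autonomous evolution equations*, arXiv:1402.1136.

[HLZ] J. W. He, S. L. Li, Y. Zhou, *Maximal $L_p$-regularity for fractional problem driven by non-autonomous forms*, arXiv:2503.10010.

[HNVW] T. Hytönen, J. van Neerven, M. Veraar, L. Weis, *Analysis in Banach Spaces*, Vols. I–III, Springer.

[N] L. Niebel, *Lions' maximal regularity problem for divergence-form differential operators: failure at the $\frac12$-Hölder endpoint*, arXiv:2608.11194.
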